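\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}

\title{\bf A direct approach to traveling waves and spreading speeds for time-space periodic monotone semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short and self-contained proof is given of the theorem of Fang, Yu and Zhao on traveling waves for time-space periodic monotone semiflows of monostable type, together with their theorem on spreading speeds. The hypotheses, the conclusions and the two critical speeds are unchanged. We regard a wave as a monotone curve of initial data, on which the Poincar\'e map acts point by point, so that no theory of weakly compact semiflows is needed. A single recursion, Weinberger's with a vanishing loss term, then yields both the waves and the spreading estimate.
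\end{abstract}

{\bf Key words:} Monotone semiflows, periodic media, traveling waves, spreading speeds, upper solutions.

\smallskip

{\bf AMS Subject Classification:} 35C07, 35K57, 37C65, 92D25

\section{Introduction}

Media that repeat in space and time are the simplest setting in which to ask how heterogeneity affects a biological invasion. For order-preserving models, a general approach was introduced by Weinberger \cite{W82}, who obtained spreading speeds and traveling waves of scalar recursions by iterating the map above a fixed obstacle. Lui \cite{Lui} extended the spreading theory to systems, and Weinberger \cite{W02} treated periodic habitats. Weinberger, Lewis and Li \cite{WLL} found that a system with intermediate equilibria may have two spreading speeds, and Li, Weinberger and Lewis \cite{LWL} identified the slower one as a minimal wave speed. The theory was carried over to monotone semiflows by Liang and Zhao \cite{LZ07}, to time-periodic semiflows by Liang, Yi and Zhao \cite{LYZ}, and to $\alpha$-contractions in periodic habitats by Liang and Zhao \cite{LZ10}. Yagisita \cite{Ya} and Fang and Zhao \cite{FZ} constructed waves in homogeneous media with much less compactness. See \cite{DDL,DLS,GR} for later work on free boundaries, higher dimensions and multistable equations.

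Fang, Yu and Zhao \cite{FYZ} studied a monotone semiflow $\{Q_t\}_{t\in\mc T}$ with period $\omega$ in time and period $L$ in space. Here $\mc T$ is $\R_+$ or $\Z_+$, the habitat $\mc H$ is $\R$ or $\Z$, and the states are continuous functions from $\mc H$ to a Banach lattice $X$. They used the following notion of wave.

\begin{definition}\label{d:wave}
A traveling wave with speed $c$ is a function $W:\mc T\times\mc H\times\R\to X$ such that $W(t,x,\xi)$ has period $\omega$ in $t$ and period $L$ in $x$, is non-increasing in $\xi$, satisfies
\begin{equation}\label{e:wave}
Q_t[W(0,\cdot,\cdot+y)](x)=W(t,x,x+y-ct),\quad \forall t\in\mc T,\ x\in\mc H,\ y\in\R,
\end{equation}
and has limits with $Q_t[W(0,\cdot,\pm\infty)]=W(t,\cdot,\pm\infty)$. It connects $\beta_1$ to $\beta_2$ if, uniformly in $(t,x)$, it tends to $\beta_1(t,x)$ as $\xi\to-\infty$ and to $\beta_2(t,x)$ as $\xi\to+\infty$.
\end{definition}

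Their main result \cite[Theorem 2.1]{FYZ} describes the existence and non-existence of such waves in terms of two speeds $c_+^*\le\bar c_+$, and \cite[Theorem 2.2]{FYZ} shows that these speeds also control spreading. In their proof, the Poincar\'e map is conjugated to a map on a lattice, which is then extended to a non-compact map on monotone functions of a real variable. The theory of \cite{FZ} is adapted to the extended map. It gives the wave equation outside a countable set, and a further argument removes that set. The spreading theorem uses a second phase space and results from \cite{FZ,LYZ,YZ}.

The purpose of this paper is to prove both theorems directly from the hypotheses. No result on waves or spreading speeds is used. Our strategy has three parts.

(1) We regard a wave as the curve $u(s)=W(0,\cdot,\cdot+s)$ in the original phase space. The wave equation becomes $u(s)=Q_\omega[u(s+c\omega)]$, which involves only two points of the curve. So we never need continuity or compactness of a map between spaces of curves. One estimate puts all the curves we construct in a single compact set of states, and the wave equation is obtained for every $s$, with no exceptional set.

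(2) We define $c_+^*$ and $\bar c_+$ as infima of speeds of upper solutions. The non-existence of slower waves and the upper spreading estimate then follow from the definition.

(3) We subtract a small quantity, tending to zero, at each step of Weinberger's recursion. This does not change the limit, but every iterate now vanishes far to the right and stays away from the stable state. For $c<c_+^*$, a late iterate is therefore itself a lower solution that fits under the solution to be estimated. The truncated maps that supply such lower solutions in \cite{W82,LZ07} are not needed.

Much of the framework is inherited. The obstacle recursion, and the passage to a wave by shrinking the obstacle and translating, come from \cite{W82,W02,LWL}. The use of the Kuratowski measure on the iterates comes from \cite{LZ10}, and the two-wave alternative from \cite{FZ}. The closest argument is that of Yagisita \cite{Ya} for scalar semiflows in a homogeneous medium. He derives waves from upper solutions and defines the minimal speed as an infimum, and our proof that $c_+^*>-\infty$ adapts his. Our curves carry the same information as the monotone functions of \cite{FYZ}, and the formula that turns a curve into a wave is taken from \cite{LYZ,FYZ}. What we add is the pointwise treatment in (1) and the loss term in (3), which we have not seen elsewhere.

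Section 2.1 fixes the setting. The wave theorem is proved in section 2.2 and the spreading theorem in section 2.3. We do not revisit the application to competition models given in \cite{FYZ}.

\section{Time-space periodic semiflows}

We begin with the hypotheses of \cite{FYZ}, which remain in force throughout, and then treat waves and spreading in turn.

\subsection{Preliminaries}

Let $X=C(\Omega,\R^l)$, where $\Omega$ is a compact metric space, with the maximum norm and the cone $X_+=C(\Omega,\R^l_+)$. Fix positive periods $L\in\mc H$ and $\omega\in\mc T$, and put $I=[0,L]\cap\mc H$. The space $\mc C$ of bounded continuous functions from $\mc H$ to $X$ carries the topology of locally uniform convergence. Inequalities and maxima are taken pointwise and componentwise, and $\mc C_p=\{v\in\mc C:0\le v\le p\}$. For $L$-periodic $p,q\in\mc C$, we write $p\gg q$ if $p-q$ takes values in ${\rm Int}\,X_+$.

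Two elementary facts will be used without comment. First, if $p\gg q$, then all $v$ near $p$ satisfy $v\ge q$ on $I$, and all $v$ near $q$ satisfy $v\le p$ on $I$, because $I\times\Omega$ is compact. Second, a monotone sequence in a compact subset of $\mc C$ converges, because every cluster point equals the pointwise limit. The same applies to one-sided limits of monotone functions with values in such a set.

Let $\beta:\mc T\times\mc H\to{\rm Int}\,X_+$ be continuous, $\omega$-periodic in $t$ and $L$-periodic in $x$, and put $b=\beta(0,\cdot)$. We consider maps $Q_t:\mc C_b\to\mc C_{\beta(t,\cdot)}$ with $Q_t[0]=0$ and $Q_t[b]=\beta(t,\cdot)$.

\begin{definition}
The family $\{Q_t\}_{t\in\mc T}$ is called an $\omega$-time periodic and $L$-space periodic monotone semiflow if $Q_0$ is the identity, $Q_{t+\omega}=Q_tQ_\omega$, the map $(t,v)\mapsto Q_t[v]$ is continuous, and each $Q_t$ preserves order and commutes with translations by $L\Z$.
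\end{definition}

Fix such a semiflow and write $Q=Q_\omega$. The two assumptions are:
\begin{enumerate}
\item[(A1)] {\sc (Monostability)} $Q^n[p]\to b$ for every $L$-periodic $p\in\mc C_b$ with $p\gg0$.
\item[(A2)] {\sc ($\alpha$-contraction)} For some $\kappa\in[0,1)$, one has $\alpha(Q[U]_I)\le\kappa\,\alpha(U_I)$ for all $U\subset\mc C_b$.
\end{enumerate}
Here $U_I\subset C(I,X)$ is the set of restrictions to $I$. The Kuratowski measure $\alpha(U_I)$ is the infimum of those $d$ for which $U_I$ has a finite cover by sets of diameter less than $d$. It vanishes exactly when $U_I$ is precompact.

By joint continuity, $v_n\to v$ in $\mc C_b$ implies
\begin{equation}\label{e:unif}
Q_\tau[v_n](\theta)\to Q_\tau[v](\theta)\quad\text{uniformly in }\tau\in[0,\omega]\cap\mc T,\ \theta\in I.
\end{equation}
Let $E_0$ be the set of $L$-periodic fixed points of $Q$. The set $E$ of time-space periodic solutions consists of the functions $(t,x)\mapsto Q_t[p](x)$ with $p\in E_0$. This correspondence is one-to-one and preserves order. By \eqref{e:unif}, if $0$ is isolated in $E$, then it is isolated in $E_0$.

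\begin{definition}
A profile is a non-increasing map $u:\R\to\mc C_b$ such that
\begin{equation}\label{e:prof}
u(s+L)(x)=u(s)(x+L),\quad\forall s\in\R,\ x\in\mc H.
\end{equation}
\end{definition}

No continuity in $s$ is required. If $u$ is a profile, so are its translates $u(\cdot+r)$, $r\in\R$, and the map $s\mapsto Q[u(s)]$. If $u$ takes values in a compact set, then the limits $u(\pm\infty)$ exist in $\mc C$, and they are $L$-periodic by \eqref{e:prof}. For a profile, a bound on one cell extends to a half-line.

\begin{lemma}\label{l:cell}
Let $u$ be a profile and let $p\in\mc C$ be $L$-periodic. If $u(r)\ge p$ on $I$, then $u(s)(x)\ge p(x)$ whenever $s+x\le r$. If $u(r)\le p$ on $I$, then $u(s)(x)\le p(x)$ whenever $s+x\ge r+L$.
\end{lemma}

\begin{proof}
Write $x=kL+\theta$ with $k\in\Z$ and $\theta\in I$. Then $u(s)(x)=u(s+kL)(\theta)$ and $s+x-L\le s+kL\le s+x$. Now use the monotonicity of $u$.
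\end{proof}

Our obstacle is the profile
\[
\phi(s)(x)=\tfrac12h(s+x)\,b(x),\qquad h(\xi)=\min\{1,\max\{-\xi,0\}\}.
\]
It vanishes for $s+x\ge0$, and $\phi(-\infty)=b/2$. Given $\ve\in(0,1]$ and $\lambda<1$, (A1) provides $j\ge1$ with $Q^j[\ve b/2]\gg\lambda b$. Then $Q^j[\ve\phi(r)]\ge\lambda b$ on $I$ for some $r$, by continuity, and Lemma \ref{l:cell} gives
\begin{equation}\label{e:grow}
Q^j[\ve\phi(s)](x)\ge\lambda b(x)\quad\text{whenever } s+x\le r.
\end{equation}

\subsection{Traveling waves}

A {\it $c$-wave profile} is a profile $u$ that takes values in a compact set and satisfies $u(s)=Q[u(s+c\omega)]$ for all $s\in\R$. Letting $s\to\pm\infty$ shows that $u(\pm\infty)\in E_0$.

\begin{lemma}\label{l:wave}
If $u$ is a $c$-wave profile, then
\[
W(t,x,\xi)=Q_t[u(\xi-x+ct)](x)
\]
is a traveling wave with speed $c$ connecting $Q_t[u(-\infty)]$ to $Q_t[u(+\infty)]$.
\end{lemma}

\begin{proof}
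We have $W(0,\cdot,\cdot+y)=u(y)$ and $W(t,x,x+y-ct)=Q_t[u(y)](x)$, which is \eqref{e:wave}. Clearly $W$ is non-increasing in $\xi$. It is $L$-periodic in $x$ by \eqref{e:prof}, and it is $\omega$-periodic in $t$ because $Q_{t+\omega}[u(s+c\omega)]=Q_t[u(s)]$. By \eqref{e:unif}, $W(t,x,\xi)\to Q_t[u(\pm\infty)](x)$ as $\xi\to\pm\infty$, uniformly for $0\le t\le\omega$ and $x\in I$. By periodicity, the convergence is uniform in all $(t,x)$.
\end{proof}

A {\it $c$-upper profile} is a profile $u$ such that $u(s)\to b$ in $\mc C$ as $s\to-\infty$ and $u(s)\ge Q[u(s+c\omega)]$ for all $s$. It is then a $c'$-upper profile for every $c'\ge c$, and
\begin{equation}\label{e:iter}
u(s)\ge Q^n[u(s+nc\omega)],\quad\forall n\ge0,\ s\in\R.
\end{equation}
With $\inf\emptyset=+\infty$, we define
\begin{equation}\label{e:speeds}
\begin{split}
c_+^*&=\inf\{c:\text{there is a $c$-upper profile } u\not\equiv b\},\\
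\bar c_+&=\inf\{c:\text{there is a $c$-upper profile $u$ with } u(+\infty)=0\}.
\end{split}
\end{equation}
Thus $c_+^*\le\bar c_+$. Remark \ref{r:same} shows that these are the speeds of \cite{FYZ}. We say that a profile $u$ is {\it normalized} if the inequality $u(s)\ge b/2$ on $I$ holds for $s=0$ and fails for $s=L$. By Lemma \ref{l:cell}, a normalized profile lies above $\phi$.

\begin{lemma}\label{l:norm}
Every $c$-upper profile $u\not\equiv b$ has a normalized translate. Moreover, $c_+^*>-\infty$.
\end{lemma}

\begin{proof}
We have $u(kL)\ge b/2$ on $I$ for all sufficiently negative integers $k$. If this held for every $k$, then $u(s)\ge b/2$ for all $s$ by Lemma \ref{l:cell}, and \eqref{e:iter} would give $u(s)\ge Q^n[b/2]\to b$, that is, $u\equiv b$. So there is a largest such $k$, and $u(\cdot+kL)$ is normalized.

Take $j$ and $r$ from \eqref{e:grow} with $\ve=1$ and $\lambda=1/2$. A normalized $c$-upper profile satisfies $u(L)\ge Q^j[\phi(L+jc\omega)]$. The right side is at least $b/2$ on $I$ if $2L+jc\omega\le r$, which normalization forbids. Hence $c_+^*\ge(r-2L)/(j\omega)$.
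\end{proof}

For $c\in\R$ and $\ve\in(0,1]$, define profiles $a_n=a_n^{c,\ve}$ by
\begin{equation}\label{e:rec}
a_0=0,\qquad a_n(s)=\max\big\{\ve\phi(s),\ Q[a_{n-1}(s+c\omega)]-2^{-n}b\big\}.
\end{equation}
By induction, $a_n\le a_{n+1}$. The loss term $2^{-n}b$ will be exploited in section 2.3.

\begin{lemma}\label{l:rec}
One compact set $\mc K\subset\mc C_b$ contains $a_n^{c,\ve}(s)$ for all $c,\ve,n,s$. The limit $a(s)=a^{c,\ve}(s)=\lim_{n\to\infty}a_n^{c,\ve}(s)$ is a $c$-upper profile with values in $\mc K$, and
\begin{equation}\label{e:fix}
a(s)=\max\{\ve\phi(s),\,Q[a(s+c\omega)]\},\quad\forall s\in\R.
\end{equation}
It lies below every normalized $c$-upper profile.
\end{lemma}

\begin{proof}
Let $U$ be the set of all $a_n^{c,\ve}(s)$. Each element of $U$ has the form $\max\{f,g-\delta b\}$ with $g\in Q[U]$, $\delta\in[0,1]$ and $f\in\Phi=\{\ve\phi(s):0\le\ve\le1,\ s\in\R\}$. On $I$, this expression is $1$-Lipschitz in each of $f$, $g$ and $\delta b$. The sets $\Phi_I$ and $\{\delta b:0\le\delta\le1\}_I$ are precompact, the first because $h$ is bounded and Lipschitz, so they have finite covers by sets of arbitrarily small diameter. Therefore
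\[
\alpha(U_I)\le\alpha(Q[U]_I)\le\kappa\,\alpha(U_I),
\]
and $U_I$ is precompact. By \eqref{e:prof}, $U$ is invariant under translations by $L\Z$, so its restriction to every cell $I+kL$ is precompact. A diagonal argument shows that $\mc K=\overline U$ is compact.

The monotone sequence $a_n(s)$ thus converges in $\mc K$, the limit is a profile, and \eqref{e:fix} follows from the continuity of $Q$. The periodic function $p=a(-\infty)$ satisfies $p\ge\ve b/2$ and $p\ge Q[p]$. Hence $p\ge Q^n[p]\to b$, and $a$ is a $c$-upper profile. Finally, a normalized $c$-upper profile lies above $\phi$, hence above every $a_n$ by induction.
\end{proof}

The next lemma removes the obstacle. Its selection step is the one in the usual proof of Helly's theorem. Put $D=L\mathbb Q$.

\begin{lemma}\label{l:lim}
Let $c_k\to c$ and $\ve_k\to0$, and let $u_k$ be any translate of $a^{c_k,\ve_k}$. Along a subsequence, $w(r)=\lim_ku_k(r)$ exists for every $r\in D$. The formula
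\[
u(s)=\lim_{r\to s^+,\ r\in D}w(r)
\]
defines a $c$-wave profile, and $u(+\infty)\le w(r)\le u(-\infty)$ for all $r\in D$.
\end{lemma}

\begin{proof}
The subsequence exists because $\mc K$ is compact and $D$ is countable. The map $w:D\to\mc K$ is non-increasing and satisfies \eqref{e:prof} on $D$. So $u$ is a profile with values in $\mc K$, and the last inequalities hold. By \eqref{e:fix},
\[
Q[u_k(r+c_k\omega)]\le u_k(r)\le Q[u_k(r+c_k\omega)]+\ve_kb.
\]
Suppose that $r,r',r''\in D$ and $r'<r+c\omega<r''$. Then $r'<r+c_k\omega<r''$ for large $k$, and hence
\[
Q[w(r'')]\le w(r)\le Q[w(r')].
\]
Given $s\in\R$, choose such triples with $r\to s^+$ and $r',r''\to(s+c\omega)^+$. In the limit, $u(s)=Q[u(s+c\omega)]$.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 2.1]{FYZ}.

\begin{theorem}\label{t:TW}
Under (A1) and (A2), the numbers in \eqref{e:speeds} satisfy $-\infty<c_+^*\le\bar c_+\le+\infty$, and the following hold for $c\in\R$.
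\begin{enumerate}
\item[(1)] If $c\ge c_+^*$, some traveling wave with speed $c$ connects $\beta$ to an element of $E\setminus\{\beta\}$.
\item[(2)] If $c\ge\bar c_+$ and $0$ is isolated in $E$, then at least one of the following occurs:
\begin{enumerate}
\item[(i)] some traveling wave with speed $c$ connects $\beta$ to $0$;
\item[(ii)] there are $\alpha_1\le\alpha_2$ in $E\setminus\{0,\beta\}$ and two traveling waves with speed $c$, one connecting $\alpha_1$ to $0$ and the other connecting $\beta$ to $\alpha_2$.
\end{enumerate}
\item[(3)] If $c<c_+^*$, no traveling wave with speed $c$ connects $\beta$ to a state other than $\beta$. If $c<\bar c_+$, none connects $\beta$ to $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{l:norm} gives $c_+^*>-\infty$. For (1) and (2), it suffices by Lemma \ref{l:wave} to find $c$-wave profiles with the required limits.

(1) Put $c_k=c+1/k$ and $\ve_k=1/k$. Since $c_k>c_+^*$, there is a normalized $c_k$-upper profile, and it lies above $a^{c_k,\ve_k}$. So $a^{c_k,\ve_k}\not\equiv b$, and it has a normalized translate $u_k$. Pass to the subsequence given by Lemma \ref{l:lim}, with limits $w$ and $u$. On $I$ we have $u(-\infty)\ge w(0)\ge b/2$. As $u(-\infty)\in E_0$, (A1) forces $u(-\infty)=b$. On the other hand $w(L)\ne b$, for otherwise $u_k(L)\ge b/2$ on $I$ for large $k$. Hence $p_2:=u(+\infty)\le w(L)$ belongs to $E_0\setminus\{b\}$.

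(2) Keep $u_k$, $w$, $u$ and $p_2$ from (1). If $p_2=0$, then (i) holds, so assume $p_2\ne0$. Choose $\rho\in(0,1)$ such that $0$ is the only element of $E_0$ below $\rho b$. Since $c_k>\bar c_+$, Lemmas \ref{l:norm} and \ref{l:rec} give $u_k(+\infty)=0$, while $u_k(-\infty)=b$. So there is a least $r_k\in L\Z$ such that
\[
u_k(r_k)\le\rho b\quad\text{on } I.
\]
We claim that $r_k\to+\infty$. Otherwise there is $r\in D$ with $r_k\le r$ for infinitely many $k$. Then $p_2\le w(r)\le\rho b$ on $I$, which gives $p_2=0$.

Apply Lemma \ref{l:lim} to $u_k(\cdot+r_k)$, and call the limits $\tilde w$ and $\tilde u$. On $I$ we have $\tilde u(+\infty)\le\tilde w(0)\le\rho b$, so $\tilde u(+\infty)=0$. Also $\tilde w(-L)\ne0$, for otherwise $u_k(r_k-L)\le\rho b$ on $I$ for some $k$, contrary to the choice of $r_k$. Hence $p_1:=\tilde u(-\infty)\ne0$. Finally, $r_k\to+\infty$ implies $\tilde w(r)\le w(r')$ for all $r,r'\in D$, so $p_1\le p_2$. Thus $p_1,p_2\in E_0\setminus\{0,b\}$, and the profiles $\tilde u$ and $u$ give (ii).

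(3) Let $W$ be a traveling wave with speed $c$ that connects $\beta$ to some state. By \eqref{e:wave} with $t=\omega$, the curve $u(s)=W(0,\cdot,\cdot+s)$ is a $c$-upper profile. If $c<c_+^*$, then $u\equiv b$, and $W\equiv\beta$ by \eqref{e:wave}. If $W$ connects $\beta$ to $0$, then $u(+\infty)=0$, so $c\ge\bar c_+$.
\end{proof}

\begin{remark}\label{r:same}
In our notation, the speeds of \cite{FYZ} are defined as follows. One takes a profile $\psi$ that vanishes for $s+x\ge0$ and has $0\ll\psi(-\infty)\ll b$, and lets $\hat a^c$ be the limit of the iterates $\hat a_0=\psi$, $\hat a_n(s)=\max\{\psi(s),Q[\hat a_{n-1}(s+c\omega)]\}$. The two speeds are $\sup\{c:\hat a^c(+\infty)=b\}$ and $\sup\{c:\hat a^c(+\infty)\ne0\}$.

These agree with \eqref{e:speeds}. Indeed, Lemma \ref{l:cell} gives $\ve,r,r'$ with $\ve\phi(\cdot+r)\le\psi\le a^{c,\ve}(\cdot+r')$. By induction $a_n^{c,\ve}(\cdot+r)\le\hat a_n\le a^{c,\ve}(\cdot+r')$, so $\hat a^c(+\infty)=a^{c,\ve}(+\infty)$. By Lemmas \ref{l:norm} and \ref{l:rec}, this limit differs from $b$ exactly when some $c$-upper profile is not identically $b$, and it is $0$ exactly when some $c$-upper profile tends to $0$.
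\end{remark}

\subsection{Spreading speeds}

We first record what the loss term in \eqref{e:rec} provides.

\begin{lemma}\label{l:loss}
For each $n$, we have $a_n(s)\le(1-2^{-n})b$ for all $s$, and $a_n(s)(x)=0$ whenever $s+x$ is sufficiently large.
\end{lemma}

\begin{proof}
The first assertion is clear from \eqref{e:rec}, and the second holds for $n=0$. If it holds for $n-1$, then $Q[a_{n-1}(s+c\omega)]\to Q[0]=0$ as $s\to+\infty$. By Lemma \ref{l:cell}, $Q[a_{n-1}(s+c\omega)](x)\le2^{-n}b(x)$ for large $s+x$. Since $\phi$ also vanishes for large $s+x$, so does $a_n$.
\end{proof}

The following is \cite[Theorem 2.2]{FYZ}.

\begin{theorem}\label{t:SS}
Assume (A1) and (A2), and let $v\in\mc C_b$ and $x_0\in\mc H$.
\begin{enumerate}
\item[(i)] Suppose that $v(x)=0$ for $x>x_0$ and that $v\le\varpi\ll b$ for some $L$-periodic $\varpi\in\mc C_b$. Then $\lim_{t\to\infty}\sup_{x\ge ct}\|Q_t[v](x)\|=0$ for every $c>\bar c_+$.
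\item[(ii)] Suppose that $v(x)\ge\sigma$ for $x<x_0$, where $\sigma\in{\rm Int}\,X_+$. Then $\lim_{t\to\infty}\sup_{x\le ct}\|Q_t[v](x)-\beta(t,x)\|=0$ for every $c<c_+^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $t=n\omega+\tau$ and $x=kL+\theta$ with $n,k\in\Z$, $0\le\tau<\omega$ and $0\le\theta<L$. For any profile $u$,
\begin{equation}\label{e:comp}
Q^n[v]\le u(s)\quad\text{implies}\quad Q_t[v](x)\le Q_\tau[u(s+kL)](\theta),
\end{equation}
and the same is true with both inequalities reversed.

(i) Choose $c'<c$ and a $c'$-upper profile $u$ with $u(+\infty)=0$. Since $u(-\infty)\gg\varpi$, Lemma \ref{l:cell} gives $v\le u(r)$ for some $r$. By \eqref{e:iter}, $Q^n[v]\le u(r-nc'\omega)$. If $x\ge ct$, then $kL\ge nc\omega-|c|\omega-L$, and \eqref{e:comp} yields
\[
0\le Q_t[v](x)\le Q_\tau\big[u\big(r+n(c-c')\omega-|c|\omega-L\big)\big](\theta).
\]
By \eqref{e:unif}, the right side tends to $0$ uniformly as $n\to\infty$.

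(ii) Consider \eqref{e:rec} with $\ve=1$. Its limit is a $c$-upper profile, so it is identically $b$ because $c<c_+^*$. Choose $N$ with $a_N(0)\ge\frac34b$ on $I$. We claim that
\begin{equation}\label{e:sub}
a_m(s)\le Q[a_{m-1}(s+c\omega)],\quad\forall m>N,\ s\in\R.
\end{equation}
Where $s+x\ge0$, this holds because the obstacle vanishes. Where $s+x\le0$, Lemma \ref{l:cell} gives $a_m(s)(x)\ge\frac34b(x)$. This exceeds the obstacle in every component, so the maximum in \eqref{e:rec} equals its second entry, and the claim follows.

For small $\ve>0$ we have $v\ge\ve\phi(-x_0)$. By \eqref{e:grow}, there is $j$ such that $Q^j[v]\ge(1-2^{-N})b$ on a left half-line. Lemma \ref{l:loss} then gives $Q^j[v]\ge a_N(r)$ for some large $r$. Iterating \eqref{e:sub}, we obtain
\[
Q^n[v]\ge a_{N+n-j}\big(r-(n-j)c\omega\big),\quad\forall n\ge j.
\]
If $x\le ct$, then $r-(n-j)c\omega+kL\le r':=r+(j+1)|c|\omega$. The reversed form of \eqref{e:comp} yields
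\[
Q_\tau[a_{N+n-j}(r')](\theta)\le Q_t[v](x)\le\beta(t,x)=Q_\tau[b](\theta).
\]
Since $a_m(r')\to b$ as $m\to\infty$, the conclusion follows from \eqref{e:unif}.
\end{proof}

The reflection $x\mapsto-x$ preserves all the hypotheses, so the corresponding results on leftward waves and leftward spreading follow from Theorems \ref{t:TW} and \ref{t:SS}.

\end{document}
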